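\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}

\begin{center}
{\Large\bf A short proof of the G\'alvez--Nelli classification\\[2mm]
for the degenerate Monge--Amp\`ere equation.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
G\'alvez and Nelli proved that if a $\mathcal C^2$ solution of
$u_{xx}u_{yy}-u_{xy}^2=0$ in the finitely punctured plane has at least three
singularities and is linear on no half-strip, then the singularities are the
vertices of a convex polygon, the solution is linear on the polygon, and it is
conical on the sectors obtained by prolonging the sides. We give a short,
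self-contained proof. A connectedness argument attaches an open fan of rulings to
each singularity, and a count of angles at one point shows that the fans turn
around a convex polygon. Their classifications of the analytic solutions and of the
solutions with one or two singularities are recovered along the way.
\end{abstract}

\section{Introduction.}

By the classical theorem of Pogorelov \cite{P} and Hartman and Nirenberg \cite{HN},
a $\mathcal C^2$ function on the whole plane which satisfies
\begin{equation}\label{eq}
u_{xx}u_{yy}-u_{xy}^2=0
\end{equation}
has a cylinder as its graph. Geometrically, (\ref{eq}) says that the graph is flat;
see \cite{Ma} for this point of view and \cite{U} for the local form of the solutions.

Removing finitely many points from the plane allows new solutions. For the elliptic
equation $\det D^2u=1$ they are studied in \cite{J,GMM,JX}. For (\ref{eq}) they were
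described by G\'alvez and Nelli \cite{GN}. Their main result, Theorem \ref{main}
below, determines the solutions with three or more singularities that are linear on
no half-strip. The four theorems of this note are theirs, and we number them as in
the arXiv version of \cite{GN}. Our contribution is a simpler proof.

We keep from \cite{GN} the plan of sorting the rulings by their end points and
looking at their directions. Two intermediate facts also appear there: each
singularity emits a sector of rulings \cite[Corollary 2]{GN}, and the vertices of
neighbouring sectors are aligned with their common side
\cite[proof of Theorem 4, Claim 1]{GN}. No result of \cite{GN} is assumed, and the
argument differs in two ways.

First, the structure of a solution is obtained in \cite{GN} by examining how strips,
sectors and planar pieces can meet along a line, which in particular excludes bounded
rulings. We discard finitely many rulings instead. The rest fall into finitely many
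disjoint closed classes, which are therefore open. If a singularity emitted no class,
the Hessian would have finitely many limit values there, hence only one. No
discussion of adjacent pieces is needed.

Second, the polygon is found in \cite{GN} through a lemma on the highest singularity
in a sector \cite[Lemma 6]{GN}, applied three times, and a chain of inequalities
between angles. We attach a sign to each pair of neighbouring sectors. If the signs
were not all equal, three disjoint sectors would occupy an angle greater than $2\pi$
at one point. Equal signs give convexity. Solutions with a cylindrical part are
excluded by the same statement, a half-plane being counted as one more fan.

Section \ref{s2} recalls the classical lemma on rulings, with its proof. Section
\ref{s3} decomposes an arbitrary solution into fans and treats the analytic case.
Section \ref{s4}, which is not used afterwards, deals with one or two singularities.
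The main theorem is proved in Section \ref{s5}.

\section{Preliminaries.}\label{s2}

Throughout, $u$ is a $\mathcal C^2$ solution of (\ref{eq}) in
$\Omega=\R^2\setminus\{p_1,\dots,p_n\}$, and each $p_i$ is {\em singular}: $u$ has no
$\mathcal C^2$ extension to $p_i$. As in \cite{GN}, {\em linear} means affine. We
write $H=D^2u$ and $\N=\{p\in\Omega: H(p)\neq0\}$. For $p\in\N$ the kernel of $H(p)$
is one-dimensional, and the {\em ruling} $r(p)$ is the connected component of
$\Omega\cap(p+\ker H(p))$ that contains $p$.

The following lemma is due to Hartman and Nirenberg \cite[Lemma 2]{HN}. The proof is
classical too: see \cite{U} for the parametrization and \cite{Ma} for the
continuation argument.

\begin{lem}\label{ruling}
If $p\in\N$, then $r(p)\subseteq\N$ and $\nabla u$ is constant on $r(p)$.
\end{lem}

\begin{proof}
Rotate so that $\ker H(p)$ is vertical. Then $u_{xx}(p)\ne0$, so $s=u_x$ and $y$ are
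$\mathcal C^1$ coordinates near $p$; let them range over a rectangle. In these
coordinates $\partial u_y/\partial y=\det H/u_{xx}=0$. Hence $u_y=f(s)$ and
$$
d(u-xu_x-yu_y)=-\big(x+yf'(s)\big)\,ds .
$$
So $u-xu_x-yu_y$ depends only on $s$, and then so does its derivative:
$x=g(s)-yf'(s)$ for some $g$. Thus the curves $s=\mathrm{const}$ are segments, on each
of which $\nabla u$ is constant and $1/u_{xx}=\partial x/\partial s$ is affine in $y$.
The one through $p$ is tangent to $\ker H(p)$, so it is vertical.

Let $J$ be the largest open interval of $r(p)$ around $p$ on which $\nabla u$ is
constant and $u_{xx}\neq0$. The kernel of $H$ is vertical along $J$, so $1/u_{xx}$ is
affine on $J$. If $J$ had an end point $q\in\Omega$, then $1/u_{xx}$ would stay bounded
on approaching $q$. By continuity $u_{xx}(q)\ne0$ and $\ker H(q)$ would be vertical, and
the first paragraph, applied at $q$, would prolong $J$. Therefore $J=r(p)$.
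\end{proof}

In particular $r(q)=r(p)$ for all $q\in r(p)$, so the rulings form a partition of $\N$.

We identify an angle $\theta$ with the direction $e_\theta=(\cos\theta,\sin\theta)$. For
$0<\theta_2-\theta_1<2\pi$, the {\em sector} $S_{\theta_1}^{\theta_2}(q)$ is
$\{q+\rho e_\theta:\rho>0,\ \theta_1<\theta<\theta_2\}$. Strips and half-strips are open,
and half-planes and $\R^2$ count as strips.

\begin{defi}
The function $u$ is {\em cylindrical} in a strip parallel to a unit vector $v$ if there
$u(sv^\perp+tv)=\alpha(s)+ct$. It is {\em conical} in a sector with vertex $q$, or in
$\R^2\setminus\{q\}$, if there $u(q+\rho e_\theta)=u_0+\rho\,\alpha(\theta)$. Here
$c,u_0$ are constants and $\alpha$ is $\mathcal C^2$.
\end{defi}

\begin{lem}\label{criteria}
If $Hv=0$ in a strip parallel to $v$, then $u$ is cylindrical there. If $H(p)(p-q)=0$
in a sector with vertex $q$, or in $\R^2\setminus\{q\}$, then $u$ is conical there.
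\end{lem}

\begin{proof}
In the first case $\langle\nabla u,v\rangle$ is constant. In the second,
$u-\langle\nabla u,p-q\rangle$ has gradient $-H(p)(p-q)=0$, so it is a constant $u_0$.
That is, $\rho u_\rho=u-u_0$, and $(u-u_0)/\rho$ does not depend on $\rho$.
\end{proof}

\section{Global structure of the solutions.}\label{s3}

A {\em fan} with vertex $q$ is a non-empty open set of the form
$\{q+\rho e_\theta:\rho>0,\ \theta\in A\}$. Its set of directions $A$ is open in the
circle, but need not be connected.

Rulings which are complete lines do not meet, so they are all parallel to one unit
vector $v$ (chosen arbitrarily if there are none). Put
$$
X_0(p)=v,\qquad X_i(p)=p-p_i\quad(1\le i\le n).
$$

\begin{pro}\label{fans}
There are pairwise disjoint open sets $K_0,K_1,\dots,K_n\subseteq\N$, whose union is
dense in $\N$, such that $HX_i=0$ on $K_i$ and
\begin{enumerate}
\item $K_0$ is a possibly empty union of lines parallel to $v$;
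\item for $i\geq1$, $K_i$ is a fan with vertex $p_i$.
\end{enumerate}
\end{pro}

\begin{proof}
Discard the finitely many rulings that lie on a line through two singular points, or on
a line through a singular point parallel to $v$. What is left of $\N$ is an open dense
subset $\N'$. Define
$$
K_i=\{p\in\N':\ H(p)X_i(p)=0\},\qquad 0\le i\le n .
$$
Consider a ruling in $\N'$. If its line contains no singular point, the ruling is the
whole line and lies in $K_0$. Otherwise its line contains exactly one $p_i$ and is not
parallel to $v$, so the ruling is a half-line from $p_i$ and lies in $K_i$. In both cases
it meets no other $K_j$. Thus the $K_i$ form a finite partition of $\N'$ into relatively
closed sets, and so they are open.

It remains to show that $K_i\ne\emptyset$ for $i\ge1$. Suppose $K_i=\emptyset$. For
$t>0$, Lemma \ref{ruling} gives $\nabla u(p)=\nabla u(p+tv)$ on $K_0$ and
$\nabla u(p)=\nabla u(p_j+t(p-p_j))$ on $K_j$, $j\geq 1$. These sets are open, so we may
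differentiate in $p$ and obtain $H=G_j$ on $K_j$, where
$$
G_0(p)=H(p+tv),\qquad G_j(p)=t\,H\big(p_j+t(p-p_j)\big).
$$
Fix $t>0$ so that all the $G_j$ with $j\ne i$ are defined, and hence continuous, in a
full neighbourhood of $p_i$; only finitely many $t$ are excluded. By density, at each
$p\ne p_i$ near $p_i$ the matrix $H(p)$ is either $0$ or one of the $G_j(p)$, $j\ne i$. So
the distance from $H(p)$ to the finite set $\{0\}\cup\{G_j(p_i):j\ne i\}$ tends to zero as
$p\to p_i$. Since punctured discs are connected, $H(p)$ converges to one element of this
set. Then $\nabla u$ and $u$ are Lipschitz near $p_i$ and extend continuously, and by the
mean value theorem the extension of $u$ is $\mathcal C^2$. This is a contradiction.
\end{proof}

We fix these sets from now on.

\begin{cor}\label{pieces}
The function $u$ is linear in every domain that meets no $K_j$, and cylindrical in every
strip parallel to $v$ that meets no $K_j$ with $j\neq0$. For $i\ge1$, it is conical in
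every sector with vertex $p_i$ that meets no $K_j$ with $j\ne i$. The same holds for
$\R^2\setminus\{p_i\}$ in place of the sector.
\end{cor}

\begin{proof}
These open sets lie in $\Omega$, because $p_j\in\overline{K_j}$ for $j\ge1$. By density,
they satisfy $H=0$, $HX_0=0$ and $HX_i=0$, respectively. Apply Lemma \ref{criteria}.
\end{proof}

\begin{cor}\label{strip}
Suppose $K_0\neq\emptyset$, with $v$ horizontal. Then $K_0$ lies in a horizontal strip
$S\subseteq\Omega$ having a singular point on each boundary line. The half-lines of $K_i$
point strictly upwards if $p_i$ is above $S$, and strictly downwards if $p_i$ is below $S$.
\end{cor}

\begin{proof}
Take a line $\ell\subseteq K_0$ and let $S$ be the largest strip in $\Omega$ containing
it. Each fan misses $\ell$ and has an open set of directions, so its half-lines point
strictly away from $\ell$. A fan with vertex on $\partial S$ therefore meets every
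horizontal line beyond that vertex. Hence $K_0\subseteq S$.
\end{proof}

For $n=0$, Corollary \ref{pieces} is the cylinder theorem. The analytic case is also
immediate.

\begin{teo}
If $u$ is analytic, then either $n=0$ and $u$ is cylindrical in $\R^2$, or $n=1$ and $u$
is conical in $\R^2\setminus\{p_1\}$.
\end{teo}

\begin{proof}
Let $n\ge1$. The identity $HX_1=0$ extends from the open set $K_1$ to all of $\Omega$. Then
$K_1=\N'$ and every other $K_j$ is empty. So $n=1$, and Corollary \ref{pieces} applies.
\end{proof}

\section{Solutions with one or two singular points.}\label{s4}

\begin{teo}
If $n=1$, then either $u$ is conical in $\R^2\setminus\{p_1\}$, or there is a line through
$p_1$ such that $u$ is cylindrical on one side of it and conical on the other.
\end{teo}

\begin{proof}
If $K_0=\emptyset$, Corollary \ref{pieces} gives the first alternative. Otherwise, by
Corollary \ref{strip}, a line through $p_1$ separates $K_0$ from $K_1$, and Corollary
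\ref{pieces} gives the second.
\end{proof}

In the next statement, case 1 is Example 4.1 of \cite{GN}, case 2 comprises Examples 4.2
and 4.3, and case 3 is Example 4.4. The separation of directions in the proof corresponds
to \cite[Lemma 5]{GN}.

\begin{teo}
If $n=2$, then up to a rigid motion and a relabelling one of the following holds.
\begin{enumerate}
\item $u$ is cylindrical in a strip with $p_1$ on one boundary line and $p_2$ on the other,
and conical, with these vertices, in the two remaining half-planes.
\item $u$ is cylindrical in $\{y<0\}$, and $p_1\in\{y=0\}$. There are
$0\le\theta_1<\theta_2\le\pi$, with $\theta_2-\theta_1<\pi$ and
$p_2\in\overline{S_{\theta_1}^{\theta_2}(p_1)}$, such that $u$ is conical in
$S_{\theta_1}^{\theta_2}(p_2)$, $S_0^{\theta_1}(p_1)$ and $S_{\theta_2}^{\pi}(p_1)$ (one of
the last two may be empty), and linear in the remaining region.
\item $u$ is conical in two disjoint sectors with vertices $p_1,p_2$, and linear in the
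remaining region, if there is one.
\end{enumerate}
\end{teo}

\begin{proof}
Let $\varphi$ be the direction of $p_2-p_1$. Since $p_1\notin K_2$, the directions of $K_2$
can be taken in $(\varphi-\pi,\varphi+\pi)$. Let $[\theta_1,\theta_2]$ be the smallest
closed interval containing them and $\varphi$. Seen from $p_1$, the half-line from $p_2$
with direction $\psi\neq\varphi$ sweeps out exactly the directions strictly between
$\varphi$ and $\psi$. It follows that $K_1$, being open and disjoint from $K_2$, has no
direction in $[\theta_1,\theta_2]$. Hence $\theta_2-\theta_1<2\pi$. It also follows that
$$
K_2\subseteq S_{\theta_1}^{\theta_2}(p_2)\subseteq S_{\theta_1}^{\theta_2}(p_1),\qquad
K_1\subseteq S_{\theta_2}^{\theta_1+2\pi}(p_1).
$$
The region $S_{\theta_1}^{\theta_2}(p_1)\setminus\overline{S_{\theta_1}^{\theta_2}(p_2)}$
meets neither fan. It is empty, a half-strip, or two half-strips joined along the segment
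$p_1p_2$, so it is connected.

Now apply Corollary \ref{pieces}. If $K_0=\emptyset$ we get case 3. Otherwise let $S$ be
the strip of Corollary \ref{strip}. If $S$ has two boundary lines we get case 1. If not,
we may assume $S=\{y<0\}$ and $p_1\in\partial S$. Then $\varphi\in[0,\pi]$ and the
directions of both fans lie in $(0,\pi)$, which gives case 2.
\end{proof}

\section{Solutions with three or more singular points.}\label{s5}

\begin{defi}[\cite{GN}]
The solution $u$ is {\em admissible} if it is linear on no half-strip contained in $\Omega$.
\end{defi}

By Corollary \ref{pieces}, if $u$ is admissible then $K_0\cup\dots\cup K_n$ meets every
half-strip. This leads to the following statement of plane geometry, in which $u$ plays no
role.

\begin{pro}\label{polygon}
Let $K_1,\dots,K_n$, $n\ge3$, be any pairwise disjoint fans with distinct vertices
$p_1,\dots,p_n$, whose union meets every half-strip. Then the $p_i$ are the vertices of a
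compact convex polygon $C$ with non-empty interior. They can be numbered cyclically along
an orientation of $\partial C$ so that $K_i$ is a dense subset of the sector $S_i$, of angle
less than $\pi$ and with vertex $p_i$, bounded by the half-lines
\begin{equation}\label{sides}
(1-\lambda)p_i+\lambda p_{i+1},\ \ \lambda\ge0,\qquad\text{and}\qquad
(1-\lambda)p_{i-1}+\lambda p_i,\ \ \lambda\ge1 .
\end{equation}
The sectors $S_i$ are disjoint from one another and from $C$.
\end{pro}

\begin{proof}
Let $F_i$ be the closure of the set of directions of $K_i$, so that
$\overline{K_i}=\{p_i+\rho e_\theta:\rho\ge0,\ \theta\in F_i\}$. The $F_i$ cover the circle.
Indeed, if $\theta$ belonged to none of them, a sufficiently distant half-strip with
direction $\theta$ would miss every fan.

\medskip
{\it Step 1: if $\theta\in F_i\cap F_j$, then $p_j-p_i$ is parallel to $e_\theta$.}

Rotate so that $\theta=0$, and suppose that $p_i$ and $p_j$ have different heights. The
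half-lines going to the right from $p_i$ and $p_j$ lie in $\overline{K_i}$ and
$\overline{K_j}$. Consider the half-strip between them, to the right of all the vertices. It
meets some $K_k$ and, as $K_k$ is open, it meets a non-horizontal half-line of $K_k$. This
half-line travels to the right, so it leaves the half-strip through one of the two
horizontal sides, say the one in $\overline{K_i}$. Then the open set $K_k$ meets $K_i$, so
$k=i$. But a non-horizontal half-line from $p_i$ never returns to the height of $p_i$, a
contradiction.

\medskip
{\it Step 2: the fans fill a cycle of sectors.}

By Step 1, only finitely many directions belong to two different $F_i$. Each of the
complementary arcs is connected, so it lies in a single $F_i$. Merge adjacent arcs that lie
in the same $F_i$. We obtain angles $\theta_0<\theta_1<\dots<\theta_m=\theta_0+2\pi$ and
vertices $q_1,\dots,q_m$, continued periodically, such that $q_{k+1}\ne q_k$ and
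$[\theta_{k-1},\theta_k]\subseteq F_i$ when $q_k=p_i$. Put
$T_k=S_{\theta_{k-1}}^{\theta_k}(q_k)$. Since $F_i$ has no isolated points, it is the union
of the closed arcs assigned to it, that is,
\begin{equation}\label{closure}
\overline{K_i}=\bigcup_{k:\ q_k=p_i}\overline{T_k}.
\end{equation}
In particular every $p_i$ occurs among the $q_k$, and $m\ge n\ge3$. The sectors
$T_1,\dots,T_m$ are pairwise disjoint. This is clear for two with the same vertex; for
different vertices, two disjoint open fans cannot both be dense in a non-empty open set.
Finally, Step 1 gives
$$
q_{k+1}-q_k=t_k\,e_{\theta_k},\qquad t_k\ne0 .
$$

{\it Step 3: all the $t_k$ have the same sign.}

Otherwise, as the sequence is periodic, $t_{k-1}>0>t_k$ for some $k$. Then
$$
q_k=q_{k-1}+|t_{k-1}|\,e_{\theta_{k-1}}=q_{k+1}+|t_k|\,e_{\theta_k}.
$$
So $q_k$ lies on a side of $T_{k-1}$ and on a side of $T_{k+1}$, and is the vertex of
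neither. Each of these two sectors thus covers half of a small disc centred at $q_k$. This
leaves no room for $T_k$, whose vertex is $q_k$.

\medskip
{\it Step 4: the polygon.}

A reflection of the plane reverses the cyclic order and changes the signs, so we may assume
that all $t_k>0$. The edges of the closed polygonal line $q_1\dots q_m$ then turn
monotonically once around the circle, and this gives convexity in the usual way. Namely, let
$h_k(p)=\det(e_{\theta_k},p-q_k)$. It vanishes at $q_{k+1}$ and at $q_{k+m}=q_k$, and
$$
h_k(q_{j+1})-h_k(q_j)=t_j\sin(\theta_j-\theta_k),\qquad k<j<k+m .
$$
These $m-1\ge2$ increments add up to zero. They are positive while $\theta_j-\theta_k<\pi$
and negative once $\theta_j-\theta_k>\pi$, and at most one vanishes. Hence $h_k(q_j)>0$ for
$k+1<j<k+m$, and in particular $\theta_{k+1}-\theta_k<\pi$.

Therefore $q_1,\dots,q_m$ are distinct, and they are the consecutive vertices of a convex
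polygon $C$ with non-empty interior. So $m=n$, and we may number the vertices so that
$p_k=q_k$. Then $T_k$ is the sector $S_k$ of the statement, and $K_k$ is a dense subset of it
by (\ref{closure}). Lastly, $h_k<0$ on $S_k$, whereas $h_k\ge0$ on $C$.
\end{proof}

We can now prove the main theorem of \cite{GN}.

\begin{teo}\label{main}
Let $u$ be an admissible $\mathcal C^2$ solution of (\ref{eq}) in
$\R^2\setminus\{p_1,\dots,p_n\}$, singular at each $p_i$, with $n\ge3$. Then:
\begin{enumerate}
\item The $p_i$ are the vertices of a compact convex polygon $C$ with non-empty interior,
and $u$ is linear on $C$.
\item For a suitable cyclic numbering of the $p_i$ along an orientation of $\partial C$, the
function $u$ is conical in each of the open sectors $S_i$ with vertex $p_i$ bounded by the
half-lines (\ref{sides}).
\end{enumerate}
\end{teo}

\begin{proof}
Suppose first that $K_0\ne\emptyset$, and let $S$ be the horizontal strip of Corollary
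\ref{strip}. At least two singular points lie on the same side of $S$. We may assume that
they lie above it and that the upper boundary of $S$ is $\{y=0\}$. The fans with vertex above
$S$ lie in $\{y>0\}$, while $K_0$ and the other fans lie in $\{y<0\}$. Regard $\{y<0\}$ as a
fan whose vertex is a non-singular point of $\{y=0\}$. Together with the upper fans, it gives
at least three disjoint fans with distinct vertices. Their union contains
$K_0\cup\dots\cup K_n$, so it meets every half-strip. By Proposition \ref{polygon}, the
half-plane $\{y<0\}$ lies in a sector of angle less than $\pi$, which is absurd.

Hence $K_0=\emptyset$, and Proposition \ref{polygon} applies to $K_1,\dots,K_n$. The sector
$S_i$ meets no $K_j$ other than $K_i$, and $C$ meets none. By Corollary \ref{pieces}, $u$ is
conical in $S_i$ and linear in the interior of $C$. By continuity it is linear on
$C\cap\Omega$.
\end{proof}

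We end with two remarks. Admissibility is used only to cover the circle by the sets $F_i$
and in Step 1; Section \ref{s3} holds for every solution. Also, Proposition \ref{polygon} is
specific to the plane, and it does not address the higher-dimensional problem raised at the
end of \cite{GN}.

\end{document}
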